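\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tdis}{t_{\mathrm{dis}}}
\newcommand{\step}[2]{\smallskip\noindent\textbf{Step \##1:} #2}

\title[Algebraic mixing and enhanced dissipation]{The optimal relation between algebraic mixing and enhanced dissipation for passive scalar equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A flow that mixes at the rate $t^{-p}$ is known to dissipate passive scalars in time $O(\nu^{-2/(2+\gamma p)})$ under the dissipation $\nu(-\Delta)^\gamma$. We prove that this exponent is optimal for every $p>0$, every $\gamma\in(0,1]$ and every dimension $d\geq2$. We also prove that diffusion can halve the exponent of the time-averaged mixing rate, and that it can do no worse.
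\end{abstract}
\maketitle

\section{Introduction}
This paper concerns the passive scalar equation with fractional dissipation
\begin{equation}\label{AD}
\partial_tf+u\cdot\nabla f=-\nu(-\Delta)^\gamma f,\qquad z\in\T^d=\R^d/\mathbb Z^d,
\end{equation}
and the corresponding transport equation
\begin{equation}\label{TR}
\partial_tf+u\cdot\nabla f=0.
\end{equation}
The velocity $u(t,z)$ is smooth and divergence free, with $\sup_t\|\nabla u(t)\|_\infty<\infty$. We take $\gamma\in(0,1]$, $\nu\in(0,1)$ and data of mean zero. Let $S_{s,t}$ and $U_{s,t}$ be the solution operators of \eqref{AD} and \eqref{TR}, and let $\|\cdot\|_*$ be the operator norm from $\dot H^1$ to $\dot H^{-1}$. The flow is \emph{$p$-mixing} if
\begin{equation}\label{mix}
\|U_{s,t}\|_*\leq C(1+t-s)^{-p},\qquad\forall\,0\leq s\leq t.
\end{equation}
Its \emph{dissipation time} is
\[
\tdis=\inf\big\{t:\ \|S_{s,s+t}f\|_2\leq\tfrac12\|f\|_2\text{ for all }s\geq0\text{ and all mean-zero }f\big\}.
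\]

Constantin, Kiselev, Ryzhik and Zlato\v s \cite{CKRZ} characterized the steady flows with $\tdis=o(\nu^{-1})$. The quantitative theory is due to Coti Zelati, Delgadino and Elgindi \cite{CDE}, who include fractional orders, and to Feng and Iyer \cite{FI}. It shows that every $p$-mixing flow satisfies
\begin{equation}\label{upper}
\tdis\leq C\nu^{-q},\qquad q=\frac{2}{2+\gamma p}.
\end{equation}

Shear flows dissipate much faster than this. If the critical points of the profile have maximal vanishing order $j$, data with zero streamwise average are mixed with $p=1/(j+1)$ and dissipated in time $\nu^{-1/(1+2\gamma p)}$. For $\gamma=1$ this was proved by Bedrossian and Coti Zelati \cite{BCZ}, up to a logarithm that Wei \cite{Wei} removed, and it is sharp \cite{CD}. He \cite{He} obtained the fractional rate for $\gamma>1/2$, with a logarithm when $\gamma<1$, and pointed out that it improves on \cite{CDE}. See also \cite{NSW}.

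A frequency count also suggests that \eqref{upper} is wasteful. By \eqref{mix}, an inviscid solution leaves the frequencies below $\kappa$ in time $\kappa^{2/p}$. At frequency $\kappa$, dissipation takes the time $\nu^{-1}\kappa^{-2\gamma}$. Equating the two predicts $\tdis\lesssim\nu^{-1/(1+\gamma p)}$ for all $p$-mixing flows. To our knowledge, it has been open whether the exponent $q$ can be lowered. Cooperman, Iyer, Rowan and Son \cite{CIRS} discuss the analogous question for exponential mixing, and construct $\nu$-dependent families of flows with slow dissipation.

A related question is whether mixing estimates survive the addition of diffusion, uniformly in $\nu$. They do for several random flows \cite{BBP,CIS} and for shear flows \cite{AB,LL}.

Our first theorem shows that the frequency count is wrong and that $q$ is the true exponent.

\begin{theorem}\label{thm1}
Let $p>0$, and assume one of the following:
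\[
\mathrm{(A)}\quad d\geq4\ \text{ and }\ 0\leq\alpha<1/p;\qquad\qquad
\mathrm{(B)}\quad d\geq2\ \text{ and }\ \alpha=0.
\]
There is a smooth, divergence-free, $p$-mixing flow $u$ on $[0,\infty)\times\T^d$, with $\sup_t\|u(t)\|_{C^{1+\alpha}}<\infty$, that has the following property. For every $\gamma\in(0,1]$ there are $C,\nu_0>0$ such that
\begin{equation}\label{main}
\nu^{-\frac2{2+\gamma p}}\,e^{-C\sqrt{|\log\nu|}}\leq\tdis\leq C\nu^{-\frac2{2+\gamma p}},\qquad\forall\,\nu\leq\nu_0.
\end{equation}
\end{theorem}

\begin{rmk}
One flow serves for all $\gamma$ and all small $\nu$, and it satisfies \eqref{mix} with one constant for all starting times. In case (A) it is bounded in $C^m$ as soon as $p<1/(m-1)$. Hence no finite regularity assumption improves \eqref{upper} for all $p$.
\end{rmk}

\begin{rmk}
The slowly decaying solution starts at a time $s$ that depends on $\nu$. The translates $u(s+\cdot)$ obey the same bounds as $u$, so this suffices for the optimality of \eqref{upper}. We do not settle the question for steady or time-periodic flows, for flows bounded in every $C^m$, or for $\alpha>0$ in dimensions two and three.
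\end{rmk}

The second theorem determines how much of an algebraic mixing rate survives diffusion.

\begin{theorem}\label{thm2}
Let $\sigma\in(0,1]$ satisfy $\sigma p<1$, and let $\gamma\in(0,1]$.

\noindent a) If $u$ is any $p$-mixing flow, the solutions of \eqref{AD} satisfy
\begin{equation}\label{avg}
\frac1t\int_s^{s+t}\|f(t')\|_{\dot H^{-\sigma}}^2\,dt'\leq Ct^{-\sigma p/2}\|f(s)\|_2^2,\qquad\forall\,s\geq0,\ t\geq1,
\end{equation}
with $C$ independent of $\nu$.

\noindent b) Let $u$ be the flow of Theorem \ref{thm1}. For each $\nu\leq\nu_0$ there are $s\geq0$, $t=\nu^{-q+o(1)}$ and a nonzero solution of \eqref{AD} such that
\[
\|f(t')\|_{\dot H^{-\sigma}}^2\geq t^{-\sigma p/2}e^{-C\sqrt{\log t}}\,\|f(s)\|_2^2,\qquad\forall\,t'\in[s,s+t].
\]
\end{theorem}

\begin{rmk}
For $\nu=0$, estimate \eqref{avg} holds with the exponent $\sigma p$; see \eqref{TT}. Thus diffusion can slow down mixing by a power of $t$, and the worst possible loss is one half of the exponent.
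\end{rmk}

The flow contains a trap of radius $r$. A slow shear, which we call the gate, flushes the trap in time $T\approx r^{-2/p}$, as \eqref{mix} requires. The direction of the shear depends on a phase, which the flow repeatedly stirs and unstirs. Without diffusion the unstirring is exact, and particles leave ballistically. With diffusion the phase is resampled in each cycle, so particles perform a random walk and need the time $T^2$. The balance $\nu T^2=r^{2\gamma}$ gives $T^2=\nu^{-q}$.

This mechanism is that of Taylor dispersion \cite{Tay}, and it resembles the Zeno effect \cite{MS}. In case (B) the trap is related to the oscillating shears of \cite{CIRS}. Outside the trap we use random stirring, analyzed through the two-point motion and the Borel--Cantelli lemma as in \cite{DKK,BCG}. To make \eqref{mix} uniform in $s$, we repeat the random choices in a Toeplitz pattern \cite{JK}.

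Section \ref{sec2} constructs the flow and proves both theorems, assuming the mixing estimate of Proposition \ref{pro}. That estimate is proved in Section \ref{sec3}.

\textbf{Notation:} Points are written $z=(y,x)\in\T^2\times\T^{d-2}$, and $|y|$ is the distance from $y$ to $0$. We put $B_r=\{|y|<r\}$ and $D(r)=B_r\times\T^{d-2}$. A smooth $\chi:\R^2\to[0,1]$ is fixed, equal to $1$ on $B_{1/2}$ and supported in $B_1$. Further, $\Lambda=(-\Delta)^{1/2}$, $\nabla^\perp=(\partial_2,-\partial_1)$ and $\Var_Eh=\inf_{c\in\R}\int_E|h-c|^2$. The time-one map of a vector field $V$ is $e^V$. A map $\phi$ acts on functions of two points by $(F\circ\phi)(z,z')=F(\phi z,\phi z')$. Norms without a subscript are $L^2$ norms or $L^2$ operator norms. The constants $c,C>0$ do not depend on $\nu$, on time, or on the indices $k,K$.

\section{Proof of Theorem \ref{thm1} and Theorem \ref{thm2}}\label{sec2}

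We start with the estimates that hold for all flows. Solutions of \eqref{AD} satisfy $\frac d{dt}\|f\|^2=-2\nu\|\Lambda^\gamma f\|^2$. Moreover,
\[
|\langle u\cdot\nabla f,\Lambda^{2\gamma}f\rangle|\leq C\|\nabla u\|_\infty\|\Lambda^\gamma f\|^2.
\]
For $\gamma=1$ this is an integration by parts. For $\gamma<1$, integrate by parts in the formula $\|\Lambda^\gamma f\|^2=c\int_{\T^d}\int_{\R^d}|f(z+h)-f(z)|^2|h|^{-d-2\gamma}dh\,dz$. Testing \eqref{AD} with $\nu\Lambda^{2\gamma}f$ therefore gives
\begin{equation}\label{H2}
\int_t^{t'}\|\nu\Lambda^{2\gamma}f\|^2\leq\frac\nu2\|\Lambda^\gamma f(t)\|^2+C\big(\|f(t)\|^2-\|f(t')\|^2\big).
\end{equation}
The next lemma is a form of the argument of \cite{CDE,FI,CIRS}. It holds for every $\nu>0$.

\begin{lem}\label{lem:energy}
Let $I,I'\subset[s,s+\theta]$ be intervals of length $\ell\geq1$, with $I$ to the left of $I'$. Assume that $\|U_{t,t'}\|_*\leq h$ for all $t\in I$, $t'\in I'$. Then, on mean-zero functions,
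\[
\|S_{s,s+\theta}\|^2\leq1-c\min\{\theta^{-1},\nu\ell h^{-\gamma}\},\qquad c=c(d,\gamma,\|\nabla u\|_\infty).
\]
\end{lem}
\begin{proof}
Let $\|f(s)\|=1$ and $\delta=1-\|f(s+\theta)\|^2$. Choose $t\in I$ and $t'\in I'$ at which $\nu\|\Lambda^\gamma f\|^2\leq\delta/(2\ell)$. By Duhamel's formula and \eqref{H2}, $\|f(t')-U_{t,t'}f(t)\|\leq\sqrt{C\theta\delta}$. By interpolation, $U_{t,t'}$ has norm at most $h^\gamma$ from $\dot H^\gamma$ to $\dot H^{-\gamma}$. Pairing with $f(t')$ gives
\[
1-\delta\leq\|f(t')\|^2\leq\sqrt{C\theta\delta}+\frac{h^\gamma\delta}{2\nu\ell}.\qedhere
\]
\end{proof}

For a $p$-mixing flow take $\theta=3\ell$, $h=C\ell^{-p}$ and $\ell=\nu^{-1/(2+\gamma p)}$. Each interval of length $3\ell$ removes a fraction $c/\ell$ of the energy. This recovers \eqref{upper}.

\begin{proof}[Proof of Theorem \ref{thm2} a)]
Let $I=[t_0,t_0+\theta]$, and consider the map $\mathcal T:h\mapsto\Lambda^{-\sigma}U_{t_0,\cdot}\,h$ into $L^2(I;L^2)$. The kernel of $\mathcal T\mathcal T^*$ is $\Lambda^{-\sigma}U_{t',t''}\Lambda^{-\sigma}$. Its norm is at most $C(1+|t'-t''|)^{-\sigma p}$, by \eqref{mix}, interpolation and duality. Schur's test gives
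\begin{equation}\label{TT}
\int_I\|U_{t_0,t'}h\|_{\dot H^{-\sigma}}^2dt'\leq C\theta^{1-\sigma p}\|h\|^2.
\end{equation}
Now let $s=0$, $\|f(0)\|=1$ and $G=\nu\Lambda^{2\gamma}f$. At some time in $[0,1]$ we have $\nu\|\Lambda^\gamma f\|^2\leq1/2$, so \eqref{H2} gives $\int_1^\infty\|G\|^2\leq C$. Duhamel's formula, Minkowski's inequality and \eqref{TT} yield
\[
\int_I\|f\|_{\dot H^{-\sigma}}^2\leq C\theta^{1-\sigma p}\Big(1+\theta\int_I\|G\|^2\Big).
\]
Take $\theta=\sqrt t$ and sum over at most $\lceil\theta\rceil$ consecutive intervals covering $[1,t]$. The sum is at most $C\theta^{2-\sigma p}=Ct^{1-\sigma p/2}$. The interval $[0,1]$ contributes at most $1$.
\end{proof}

The flow of Theorem \ref{thm1} is built from the following local stirring. For a disc $Q$, we write $RQ$ for the concentric disc with $R$ times the radius.

\begin{lem}\label{lem:local}
There are $R\geq2$ and a random divergence-free field $W$ on $\R^2$ with the following properties. It is supported in $B_R$ and uniformly bounded in each $C^m$, and $-W$ has the same law as $W$. If $Q\subset\T^2$ is a disc with center $y_0$ and radius $\rho<1/(4R)$, and $W^Q(y)=\rho W((y-y_0)/\rho)$, then
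\begin{equation}\label{local}
\int_{\T^2}\Var_QF(\cdot,y')\,dy'\leq C\,\E\|F\circ e^{W^Q}-F\|^2,\qquad\forall\,F\in L^2(\T^2\times\T^2).
\end{equation}
\end{lem}
\begin{proof}
The inequality is scale invariant, so we rescale $Q$ to $B_1$.

\step{1}{An affine field.} Let $H$ be uniformly distributed in a small centered ball of the polynomials of degree at most two with $H(0)=0$. Then $e^{\nabla^\perp H}$ is a random element of the connected group of maps $y\mapsto My+v$, $M\in SL_2(\R)$. Its density is bounded below near the identity. Hence, for some $N$, a product of $N$ independent copies has a density bounded below on $\mathcal K=\{\|M\|\leq8,\ |v|\leq10\}$.

Put $W_0=\nabla^\perp(\chi(y/R_0)H)$. Here $R_0\geq2$ is so large that trajectories from $B_1$ stay in $B_{R_0/2}$ for $N$ steps. Let $\mathcal E=\E\|F\circ e^{W_0}-F\|^2$. Since the maps preserve area, the triangle inequality gives
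\[
\int_{\mathcal K}\int_{B_1\times B_1}|F\circ g-F|^2\,dg\leq C\mathcal E.
\]
Points $y'\notin B_{R_0}$ do not move, and for $y\in B_1$ the point $gy$ has a density bounded below on $B_1$. So the same argument gives
\begin{equation}\label{far}
\int_{y'\notin B_{R_0}}\Var_{B_1}F(\cdot,y')\,dy'\leq C\mathcal E.
\end{equation}

\step{2}{Nearby points.} Let $y,y'\in B_1$ and $w=y-y'$. Under Haar measure on $\mathcal K$, the vector $Mw$ has density at least $c|w|^{-2}$ on the annulus with radii $|w|/4$ and $4|w|$. Given $M$, the point $gy'$ has a density bounded below on $B_1$. For $n\geq0$ put
\[
E_n=\{(y,y')\in B_1\times B_1:\ 2^{-n}<|y-y'|\leq2^{1-n}\},
\]
so that $|E_n|\approx4^{-n}$. Let $m_n$ be the mean of $F$ on $E_n$. Comparing the points of $E_n$ with those of $E_n\cup E_{n-1}$, we get
\[
\sum_{n\geq0}\Var_{E_n}F+\sum_{n\geq1}4^{-n}|m_n-m_{n-1}|^2\leq C\mathcal E.
\]
Since $2^{-n}|m_n-m_0|\leq\sum_{i=1}^n2^{-(n-i)}\,2^{-i}|m_i-m_{i-1}|$, Young's convolution inequality bounds $\sum_n4^{-n}|m_n-m_0|^2$ by $C\mathcal E$. Therefore $\Var_{B_1\times B_1}F\leq C\mathcal E$.

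Let $W$ be $W_0$ or $R_0W_0(\cdot/R_0)$, with equal probability, and let $R=R_0^2$. The first choice gives \eqref{far}. The second bounds $\Var_{B_{R_0}\times B_{R_0}}F$, which controls the part of \eqref{local} with $y'\in B_{R_0}$.
\end{proof}

We also use the main theorem of \cite{BCG}, which says that Pierrehumbert's alternating sine flow with independent uniform phases is almost surely exponentially mixing. Fix one realization. It provides stream functions $\psi_1,\psi_2,\dots$, bounded in each $C^m(\T^2)$, such that the transport operator $U^{(\ell)}$ of $e^{\nabla^\perp\psi_\ell}\circ\dots\circ e^{\nabla^\perp\psi_1}$ satisfies
\begin{equation}\label{pier}
\|U^{(\ell)}\|_*\leq Ce^{-c\ell}.
\end{equation}

\smallskip
\noindent\textbf{Construction of the flow.}
Put $b=2/p>2\alpha$ and $a=\lceil1+\alpha\rceil$. An integer $A$ is fixed in \eqref{choiceA}, and then $k_0$ is taken large. For $k\geq k_0$ define
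\begin{gather*}
r_k=2^{-k^2},\qquad\tau_k=\lceil2^kr_k^{-\alpha}\rceil^{-1},\qquad L_k=2^{(a+1)k},\\
T_k=2^{\lfloor bk^2\rfloor-Ak},\qquad P_k=2^{(\lceil2b\rceil+2)k^2}.
\end{gather*}
Fix $0\leq\beta\in C_c^\infty(0,1)$ with integral one. On the \emph{slot} $[n,n+1]$ we set $u(t,z)=\beta(t-n)V_n(z)$, so that the flow map of the slot is $e^{V_n}$. Fields $V_n$ not specified below are zero.

Let $s_{k_0}=0$ and $s_{K+1}=s_K+T_K^2$. Then $s_{K+1}\leq2T_K^2$ and $s_{K+2}\leq P_K$. We call $[s_K,s_{K+1}]$ the \emph{epoch} $K$. It is divided into intervals of length $T_K$, alternately called \emph{closed} and \emph{open}, starting with a closed one. Each interval is divided into \emph{cycles} of length $L_K$.

\smallskip
\noindent\emph{Even slots.} Let $\rho(y)=\min\{|y|,2^{-k}\}/(2R)$. Choose a maximal set of centers $y_0$ with $|y_0|\geq r_k$ for which the discs of radius $\rho(y_0)/10$ are disjoint. Let $\mathcal Q_k$ be the family of discs with these centers and radii $\rho(y_0)$. It has at most $C4^k$ members, and the discs $\frac12Q$ cover $\{|y|\geq r_k\}$. Fix $Q_0,Q_1\in\mathcal Q_k$ whose centers are at distance at least $1/8$ from $0$ and from each other.

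A \emph{field of class $k$} is zero with probability $1/2$. Otherwise it is $\tau_k$ times a random field whose type is chosen uniformly from this list:
\begin{itemize}
\item $(W^Q(y),0)$, one type for each $Q\in\mathcal Q_k$;
\item if $d\geq3$, the field $(0,\chi_i(y)v)$, for $i=0,1$. Here $v$ is uniform in $[-1,1]^{d-2}$, and $\chi_i$ is the rescaled copy of $\chi$ that equals $1$ on $Q_i$ and is supported in $2Q_i$.
\end{itemize}
The slots $n\equiv2^k\pmod{2^{k+1}}$ receive fields of class $k$. We take one independent sample for each such residue modulo $P_k$, and repeat it with period $P_k$. Different classes are independent. Finally, in epoch $K$ we replace by zero all fields of class $k>K$, and the fields of class $K$ that lie in open intervals.

\smallskip
\noindent\emph{Odd slots.} In epoch $K$ write $r=r_K$, $T=T_K$ and $\lambda=r/T$. Define the phase $\xi\in\T^2$, the \emph{stirring fields} $X_i$ and a function $\Psi$ as follows. In case (A),
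\[
\xi=(x_1,x_2),\qquad X_i=\chi(2^Ky)\,\nabla_\xi^\perp\psi_i(\xi),\qquad\Psi=12\,r\,y_2\sin2\pi(\xi_2+\vartheta),
\]
where $X_i$ points in the $(x_1,x_2)$ directions. In case (B),
\[
\xi=y/\lambda,\qquad X_i=\nabla_y^\perp\big(\chi(2y/r)\lambda^2\psi_i(\xi)\big),\qquad\Psi=-\tfrac6\pi\,r\lambda\cos2\pi(\xi_2+\vartheta).
\]
In both cases the \emph{gate} is $\Gamma=\nabla_y^\perp(\chi(y/(40r))\Psi)$. It is supported in $D(40r)$, and
\begin{equation}\label{gate}
\Gamma=12\,r\sin2\pi(\xi_2+\vartheta)\,\partial_{y_1}\quad\text{on }D(20r).
\end{equation}

In the first half of every cycle, the first $K^32^{aK}$ odd slots carry $2^{-aK}X_1,\dots,2^{-aK}X_{K^3}$, each repeated $2^{aK}$ times. The next $K^32^{aK}$ odd slots carry the negatives of these fields, in reverse order.

For each open interval choose, independently, $\vartheta$ uniform in $[0,1]$ and $\varepsilon$ uniform in $\{0,1\}$. The $T/4$ odd slots in the second halves of its cycles carry $4\varepsilon\Gamma/T$.

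\smallskip
All these fields are divergence free and uniformly bounded in $C^{1+\alpha}$. For class $k$ the norm is at most $C\tau_k(r_k^{-\alpha}+2^{(1+\alpha)k})\leq C$. In case (A) the odd slots have norm at most $C(2^{(1+\alpha-a)K}+r^{-\alpha}/T)\leq C$. In case (B) they have norm at most $C(1+r/(T\lambda))\leq C$. We record three further properties.
\begin{enumerate}
\item[(P1)] A field of class $k$ vanishes on $D(r_k/2)$. Each field of class $k$, and each stirring field of epoch $k$, vanishes unless $y$ lies in some disc of radius $2^{-k}$.
\item[(P2)] Except for the gates, the $y$-component of every field depends only on $y$.
\item[(P3)] In an open interval of epoch $K$, every slot preserves $D(40r_K)$. The flow map of the interval is $\Phi\circ e^{\varepsilon\Gamma}$, where $\Phi$ does not depend on $(\varepsilon,\vartheta)$.
\end{enumerate}
To see (P3), note that only classes $k<K$ are present, and these vanish on $D(40r_K)$. On that set the first half of each cycle is therefore the identity, and the gate slots compose to $e^{\varepsilon\Gamma}$. Outside it the gate does not act.

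The key estimate, proved in Section \ref{sec3}, is the following.

\begin{pro}\label{pro}
Almost surely, the flow $u$ is $p$-mixing.
\end{pro}

We now show that the trap holds a viscous solution, for every realization of $u$. Fix $\gamma$ and put $\Theta_K=T_K^2L_K^{-3}$. For small $\nu$, let $K=K(\nu)$ be the largest integer with $\nu\Theta_K\leq2^{-K}r_K^{2\gamma}$. Then
\begin{equation}\label{scales}
\log_2(1/\nu)=2(b+\gamma)K^2+O(K),\qquad\log_2\Theta_K=2bK^2+O(K).
\end{equation}

\begin{lem}\label{lem:trap}
Let $h=\chi(8y/r_K)$, and let $f$ solve \eqref{AD} with $f(s_K)=h-\int h$. If $\nu$ is small, then
\[
\langle f(t),f(s_K)\rangle\geq\tfrac34\|f(s_K)\|^2,\qquad\forall\,t\in[s_K,s_K+\Theta_K].
\]
\end{lem}
\begin{proof}
We drop the index $K$ and shift $s_K$ to $0$. Let $\mathcal L_t$ be the L\'evy process on $\R^d$ with generator $-\nu(-\Delta)^\gamma$. Let $dZ=u(t,Z)dt+d\mathcal L$, where $Z_0$ has density $h/\int h$. Then $Z_t$ has density $S_{0,t}h/\int h$.

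Let $w$ be the field formed by the odd slots alone, with the cutoffs $\chi$ replaced by $1$. By (P1), $u=w$ on $D(r/4)$ throughout the epoch. Let $\tilde Z=(\tilde y,\tilde x)$ solve the same equation with drift $w$, with the same initial point and noise. The two processes agree until $\tilde Z$ leaves $D(r/4)$.

The field $w$ depends only on $t$ and $\xi$. Its $y$-component $w_y$ has zero mean in $\xi$, and $|w_y|\leq Cr/T$.

\step{1}{The phase decorrelates.} The phase $\xi_t$ of $\tilde Z_t$ is a Markov process on $\T^2$. Its density solves an equation of the form \eqref{AD}, with a uniformly Lipschitz drift. The viscosity is $\nu$ in case (A) and $\nu\lambda^{-2\gamma}\geq\nu$ in case (B).

In each cycle apply Lemma \ref{lem:energy}, taking for $I$ and $I'$ the even slots just before and just after the forward stirring. The field $w$ vanishes on these slots. So by \eqref{pier} the mixing bound in the lemma is $Ce^{-cK^3}$, while $\nu\geq2^{-CK^2}$ by \eqref{scales}. Each cycle thus removes a fraction $c/L$ of the energy. Correlations of the phase therefore decay like $e^{-c|t-t'|/L^2}$.

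\step{2}{The displacement is small.} Put $Y_t=\int_0^tw_y(t',\xi_{t'})dt'$. If $\xi_0$ is uniform, Step \#1 gives
\[
\E|Y_t-Y_{t'}|^2\leq C(r/T)^2L^2|t-t'|.
\]
The actual law of $\xi_0$ has bounded density, because $\lambda\leq r$. So the same bound holds for it. Decompose integer times dyadically, as in the Rademacher--Menshov inequality. This gives
\[
\E\sup_{t\leq\Theta}|Y_t|^2\leq C(r/T)^2L^2\,\Theta\log^2\Theta\leq Cr^2K^4/L=o(r^2).
\]
By scaling, $\sup_{t\leq\Theta}|\mathcal L_t|$ is distributed as $(\nu\Theta)^{1/(2\gamma)}$ times a fixed finite random variable, and $(\nu\Theta)^{1/(2\gamma)}=o(r)$. Hence $r^{-1}\sup_{t\leq\Theta}|\tilde y_t-\tilde y_0|\to0$ in probability as $\nu\to0$.

In particular $Z=\tilde Z$ on $[0,\Theta]$ with probability $1-o(1)$. So, uniformly for $t\leq\Theta$,
\[
\langle S_{0,t}h,h\rangle=\Big(\int h\Big)\E\,h(Z_t)=\Big(\int h\Big)\big(\E\,h(Z_0)+o(1)\big)=(1+o(1))\|h\|^2.
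\]
Subtracting the mean changes both sides by $(\int h)^2=O(r^4)$, whereas $\|h\|^2\approx r^2$.
\end{proof}

Fix a realization for which Proposition \ref{pro} holds. Lemma \ref{lem:trap} gives $\tdis\geq\Theta_K$. Since $b/(b+\gamma)=q$, \eqref{scales} gives $\Theta_K=\nu^{-q}2^{O(K)}$ with $K\approx\sqrt{|\log\nu|}$. Together with \eqref{upper}, this proves Theorem \ref{thm1}.

For the same solution, $\|f(s_K)\|_{\dot H^\sigma}\leq Cr_K^{-\sigma}\|f(s_K)\|$. By duality and Lemma \ref{lem:trap},
\[
\|f(t)\|_{\dot H^{-\sigma}}^2\geq c\,r_K^{2\sigma}\|f(s_K)\|^2,\qquad t\in[s_K,s_K+\Theta_K].
\]
By \eqref{scales}, $r_K^{2\sigma}=\Theta_K^{-\sigma p/2}2^{O(K)}$. This proves Theorem \ref{thm2} b).

\section{Proof of Proposition \ref{pro}}\label{sec3}

Let $L_0^2$ be the space of real mean-zero functions on $\T^d$. The space $\mathcal H=L_0^2\otimes L_0^2$ consists of the functions $F(z,z')$ with zero mean in each variable. If $U$ is the transport operator of a volume-preserving map $\phi$, then $(U\otimes U)F=F\circ\phi^{-1}$, and this operator is unitary on $\mathcal H$. In an expression $\one_EF$, the indicator acts on the first variable $z$.

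Suppose that $\phi$ is random and equals the identity with probability at least $1/2$. With $\phi'$ an independent copy,
\begin{equation}\label{lazy}
\|F\|^2-\|\E\,F\circ\phi\|^2=\tfrac12\E\|F\circ\phi-F\circ\phi'\|^2\geq\tfrac14\E\|F\circ\phi-F\|^2.
\end{equation}
We need two more general facts.

\begin{lem}\label{lem:tools}
a) If $X$ is a random linear contraction of $L_0^2$ and $\|\E\,X\otimes X\|\leq\delta\leq1$, then $\E\|X\|_*^2\leq C\delta^{1/(d+1)}$.

\noindent b) If $0\leq\omega(y)\leq1$ and $\int\omega\leq\mu\leq1/2$, then $\int_{\T^d}\omega h^2\leq C\mu|\log\mu|\,\|\nabla h\|^2$ for mean-zero $h$.
\end{lem}
\begin{proof}
a) For a real Fourier basis $(e_i)$ of $L_0^2$,
\[
\E\langle Xe_i,e_j\rangle^2=\big\langle(\E\,X\otimes X)\,e_i\otimes e_i,\ e_j\otimes e_j\big\rangle\leq\delta.
\]
Bound the block of frequencies at most $M$ by its Hilbert--Schmidt norm. The remaining blocks contribute at most $C/M$ to $\|X\|_*$. Thus $\E\|X\|_*^2\leq CM^{2d}\delta+CM^{-2}$, and we take $M=\delta^{-1/(2d+2)}$.

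b) For fixed $x$, use H\"older's inequality and $\|h\|_{L^m(\T^2)}\leq C\sqrt m\,\|h\|_{H^1(\T^2)}$ with $m=2+|\log\mu|$. Then integrate in $x$.
\end{proof}

Let $\mathcal A_kF=\E\,F\circ e^{-V}$, where $V$ is a field of class $k$. The next lemma says that one step of class $k$ damps every $F$ that is not concentrated in $D(r_k)$.

\begin{lem}\label{lem:poincare}
There is $C_0$, independent of $A$ and $k_0$, such that with $g_k=2^{-C_0k}\tau_k^2$,
\begin{equation}\label{poincare}
\|\one_{D(r_k)^c}F\|^2\leq g_k^{-1}\big(\|F\|^2-\|\mathcal A_kF\|^2\big)+Cr_k^2\|F\|^2,\qquad\forall\,F\in\mathcal H.
\end{equation}
\end{lem}
\begin{proof}
Put $\mathcal D=\tau_k^{-2}(\|F\|^2-\|\mathcal A_kF\|^2)$. Since $1/\tau_k$ is an integer, any divergence-free $V$ satisfies $\|F\circ e^V-F\|\leq\tau_k^{-1}\|F\circ e^{\tau_kV}-F\|$. There are at most $C4^k$ types in the definition of class $k$. So by \eqref{lazy}, a field $V$ of any one type, without the factor $\tau_k$, satisfies
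\begin{equation}\label{type}
\E\|F\circ e^V-F\|^2\leq C4^k\mathcal D.
\end{equation}

\step{1}{The variable $y$.} Join the center of $Q\in\mathcal Q_k$ to that of $Q_0$ by a path that moves radially outwards until $|y|\geq2^{-k}$ and then stays in that region. The discs whose halves meet this path contain a chain from $Q$ to $Q_0$. All its members have radius at least $c$ times that of $Q$. Consecutive members have comparable radii and overlap in a fixed proportion of their area. The Cauchy--Schwarz inequality along the chains gives
\[
\int_{|y|\geq r_k}|h-h_{Q_0}|^2\leq C(\#\mathcal Q_k)^2\sum_{Q\in\mathcal Q_k}\Var_Qh,
\]
where $h_{Q_0}$ is the mean of $h$ on $Q_0$. Let $m(x,z')$ be the mean of $F$ over $y\in Q_0$. Apply the last inequality for fixed $(x,z')$, and then \eqref{local} and \eqref{type}. We obtain
\begin{equation}\label{ystep}
\|\one_{D(r_k)^c}(F-m)\|^2\leq2^{Ck}\mathcal D.
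\end{equation}

\step{2}{The variable $x$.} Let $\bar m(z')$ be the mean of $m$ in $x$; if $d=2$, then $\bar m=m$. Suppose that $y\in Q_i$ and $y'\notin2Q_i$. The map $e^{(0,\chi_iv)}$ then fixes $z'$ and translates $x$ by a uniformly distributed vector. By \eqref{type},
\[
\int_{y'\notin2Q_i}\int_{Q_i}\Var_{\T^{d-2}}F(y,\cdot,z')\,dy\,dz'\leq C4^k\mathcal D.
\]
Every $y'$ lies outside $2Q_0$ or outside $2Q_1$, and $|Q_i|\geq c4^{-k}$. Together with \eqref{ystep}, this gives $\|m-\bar m\|^2\leq2^{Ck}\mathcal D$. Hence \eqref{ystep} also holds with $\bar m$ in place of $m$.

Finally, $F$ has zero mean in $z$, so
\[
|D(r_k)^c|\,\bar m=-\int_{D(r_k)^c}(F-\bar m)\,dz-\int_{D(r_k)}F\,dz.
\]
Thus $\|\bar m\|^2\leq2^{Ck}\mathcal D+Cr_k^2\|F\|^2$, and \eqref{poincare} follows.
\end{proof}

The part of $F$ that is concentrated in the trap is damped by the gate.

\begin{lem}\label{lem:gate}
Let $J$ consist of a closed interval of epoch $K$ and the following open interval, and let $U_J$ be its transport operator. Average over the fields of class $K$ and the gate in $J$, with all other choices fixed. Then
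\[
\|\E\,U_J\otimes U_J\|^2\leq1-2^{-C_1K},
\]
where $C_1$ is independent of $A$ and $k_0$.
\end{lem}
\begin{proof}
Drop the index $K$. The variables being averaged are independent. By (P3), $\E\,U_J\otimes U_J$ is therefore a product of unitary operators, copies of $\mathcal A$, and the averaged gate. Follow a function of norm one through this product. Suppose that its squared norm drops by $\delta<2^{-C_1K}$ in total.

\step{1}{The function is concentrated in the trap.} Choose $\eta(y)\in[0,1]$ with $\eta=0$ on $B_r$, $\eta=1$ outside $B_{2r}$, and $|\nabla^j\eta|\leq Cr^{-j}$ for $j=1,2$. Put $\mathcal M(F)=\int\eta(y)|F|^2$.

In the closed interval, every slot not of class $K$ preserves $\eta$. Indeed, the lower classes act where $\eta=1$, and the stirring either preserves $y$ or acts where $\eta=0$.

Now let $V$ be of class $K$. If $V\cdot\nabla\eta\not\equiv0$, then $|V|\leq C\tau r$ and $|\nabla V|\leq C\tau$. The law of $V$ is symmetric, so Taylor's formula gives $|\E\,\eta\circ e^V-\eta|\leq C\tau^2$. By Jensen's inequality,
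\[
\mathcal M(\mathcal AF)\leq\mathcal M(F)+C\tau^2\|F\|^2.
\]

Let $N=\lfloor c_0\tau^{-2}\rfloor$, with $c_0$ small. Since $b>2\alpha$, the closed interval has more than $N$ slots of class $K$. At one of the last $N$, the loss is at most $\delta/N$. Apply \eqref{poincare} there, and the last inequality afterwards. The function $F$ at the end of the closed interval then satisfies
\[
\|\one_{D(2r)^c}F\|^2\leq\mathcal M(F)\leq\frac\delta{Ng}+Cr^2+Cc_0.
\]
We have $Ng\geq2^{-CK}$. Choose $c_0$ small, and then $C_1$ and $k_0$ large, so that the right side is at most $1/100$. We may also assume $\delta<1/100$, and then $\|\one_{D(2r)}F\|^2\geq9/10$.

\step{2}{The gate acts.} By \eqref{gate}, $e^\Gamma$ moves a point of $D(2r)$ by $12r\sin2\pi(\xi_2+\vartheta)$ in the direction $y_1$. With probability $2/3$ the sine has modulus at least $1/2$, and then the point leaves $D(2r)$. Hence
\[
\E_\vartheta\|F\circ e^{-\Gamma}-F\|^2\geq\tfrac12\E_\vartheta\|\one_{D(2r)^c}(F\circ e^{-\Gamma})\|^2-\|\one_{D(2r)^c}F\|^2\geq\tfrac12\cdot\tfrac23\cdot\tfrac9{10}-\tfrac1{100}>\tfrac14.
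\]
By \eqref{lazy}, the averaged gate removes at least $1/32$ of squared norm. This contradicts $\delta<1/100$.
\end{proof}

Put $A_1=C_1+1$, and fix an integer $A$ with
\begin{equation}\label{choiceA}
p(A-A_1)\geq A_1+2b+10.
\end{equation}
A \emph{window} is an interval $[m,n]$ with integer endpoints. Write $t=n-m$, and let $K$ be the epoch of its last slot. Then $t\leq s_{K+1}$, so $K$ is large when $t$ is large. Also $2^{A_1K}T_K\leq T_{K-1}^2$ for large $K$. We distinguish two cases:
\[
\text{a) long windows: }\ t\geq2^{A_1K}T_K;\qquad\qquad\text{b) short windows: }\ t<2^{A_1K}T_K.
\]

\begin{lem}\label{lem:long}
Almost surely, $\|U_{m,n}\|_*\leq t^{-p}$ for all long windows with $t$ large enough.
\end{lem}
\begin{proof}
Either half of the window lies in epoch $K$, or its intersection with epoch $K-1$ has length at least $\min\{t/2,T_{K-1}^2\}$. So for $K'=K$ or $K'=K-1$, the window contains at least $2^{A_1K-3}$ of the intervals $J$ of Lemma \ref{lem:gate} from epoch $K'$.

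Since $n\leq s_{K+1}\leq P_{K'}$, no sample of class $K'$ occurs twice in the window. Condition on all choices except the class $K'$ fields and the gates in these intervals. Lemma \ref{lem:gate} and Lemma \ref{lem:tools} a) give $\E\|U_{m,n}\|_*^2\leq C\exp(-c2^K)$.

For each $K$ there are at most $s_{K+1}^2\leq2^{CK^2}$ windows, and $t^{-p}\geq2^{-CK^2}$. The claim follows from Markov's inequality and the Borel--Cantelli lemma.
\end{proof}

There are infinitely many short windows of each length. We reduce them to finitely many by deleting the fields with very small support. The periodicity of the classes is used here.

\begin{lem}\label{lem:short}
Almost surely, $\|U_{m,n}\|_*\leq Ct^{-p}$ for all short windows with $t$ large enough.
\end{lem}
\begin{proof}
The window lies in epochs $K-1$ and $K$. By \eqref{choiceA},
\begin{equation}\label{tp}
t^{-p}\geq2^{(A_1+2b+10)K}r_K^2.
\end{equation}
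Let $k$ be the smallest integer $k\geq k_0$ with $4^kr_k^2\leq t^{-p}$. It tends to infinity with $t$, and
\[
2^{-6k/p}r_k^{-b}\leq t\leq r_k^{-b}.
\]
Since $4^{K-2}r_{K-2}^2\leq2^{10K}r_K^2$, \eqref{tp} gives $k\leq K-2$. So no field of class $k$ in the window was replaced by zero in the construction. These fields are independent, because $t\leq P_k$. Their number $N$ is at least $2^{-k-2}t$. As $b>2\alpha$, for large $t$ we have
\begin{equation}\label{kappa}
\kappa:=2^k/N\leq g_k.
\end{equation}

\step{1}{Deleting small fields.} Put $k_1=\lceil(b+2)k^2\rceil$. Delete from the window all gates, all fields of class at least $k_1$, and the stirring fields of the epochs $K'\geq k_1$. Let $U'$ be the transport operator of the remaining flow. By (P2), this flow induces an area-preserving flow in the variable $y$.

Let $E\subset\T^2$ be the set of initial $y$ whose trajectory under the remaining flow lies, in the slot of some deleted field, in the disc supporting that field. We estimate the area of $E$ in two parts.

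By (P1), the deleted fields other than gates contribute at most $\mu_1=\pi t4^{-k_1}\leq r_k^2$.

For the gates, the disc $B_{40r_{K'}}$ is invariant during an open interval of epoch $K'$. So each open interval contributes only once, with area at most $C2^{4K}r_K^2$. The window meets at most $3+t/T_{K-1}\leq C2^{(A_1+2b)K}$ of them. Their total contribution is at most $\mu_2=C2^{(A_1+2b+4)K}r_K^2$.

By the choice of $k$ and by \eqref{tp}, $\mu_i|\log\mu_i|\leq Ct^{-p}$ for $i=1,2$. The two flow maps agree outside $E\times\T^{d-2}$. Hence both send this set to the same set $E'\times\T^{d-2}$, with $|E'|=|E|$. Lemma \ref{lem:tools} b) now gives, for mean-zero $f$ and $h$,
\begin{equation}\label{delete}
|\langle(U_{m,n}-U')f,h\rangle|\leq2\|\one_Ef\|\,\|\one_{E'}h\|\leq Ct^{-p}\|\nabla f\|\,\|\nabla h\|.
\end{equation}

\step{2}{Adding a weak absorption.} Let $D=D(r_k)$. Let $M$ be multiplication by $1-\kappa\one_D$, and let $\Pi$ be the projection onto mean-zero functions. Cut the window just before each slot of class $k$, and write accordingly $U'=R_N\cdots R_1R_0$. Define
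\[
X=R_N\,\Pi M\,R_{N-1}\cdots R_1\,\Pi M\,R_0,\qquad Y_i=R_N\,M\,R_{N-1}\cdots M\,R_i.
\]
For mean-zero $f$, telescoping gives
\[
Xf=Y_0f+\sum_{i=1}^Nc_i\,Y_i1,\qquad c_i=\kappa\int_Df_i,
\]
where $f_i$ is the function to which the $i$-th factor $\Pi M$ is applied. Since $\|f_i\|\leq\|f\|$, we have $\sum_i|c_i|\leq C2^kr_k\|f\|\leq\|f\|$.

Next, $Y_i1=1-\omega_i$, where $\omega_i$ depends only on $y$ and takes values in $[0,1]$. Moreover $\int\omega_i\leq\mu:=\kappa N|D|=\pi2^kr_k^2$. Also
\[
U'-Y_0=\omega_0U'=U'\omega,
\]
where $\omega$, the pullback of $\omega_0$, has the same properties.

For mean-zero $h$ it follows that
\[
|\langle(U'-Y_0)f,h\rangle|\leq\|\omega^{1/2}f\|\,\|\omega_0^{1/2}h\|,\qquad|\langle Y_i1,h\rangle|\leq\mu^{1/2}\|\omega_i^{1/2}h\|.
\]
By Lemma \ref{lem:tools} b),
\begin{equation}\label{absorb}
\|U'-X\|_*\leq C\mu|\log\mu|\leq C4^kr_k^2\leq Ct^{-p}.
\end{equation}

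\step{3}{Decay of $X$.} Let $F\in\mathcal H$ and $F'=(\Pi M\otimes\Pi M)F$. Then
\[
\|F'\|^2\leq\|F\|^2-\kappa\|\one_DF\|^2,\qquad\|F'-F\|\leq2\kappa\|F\|.
\]
By \eqref{poincare} and \eqref{kappa},
\[
\|F'\|^2-\|\mathcal A_kF'\|^2\geq\kappa\big(\tfrac12\|\one_{D^c}F\|^2-4\kappa^2\|F\|^2-Cr_k^2\|F\|^2\big).
\]
Adding the two losses, we get $\|\mathcal A_kF'\|^2\leq(1-\kappa/4)\|F\|^2$ for large $k$.

Condition on all choices except the fields of class $k$. The other slots then act unitarily on $\mathcal H$. Hence $\|\E\,X\otimes X\|\leq(1-\kappa/4)^{N/2}\leq\exp(-2^k/8)$. Lemma \ref{lem:tools} a) gives
\begin{equation}\label{Xdecay}
\E\|X\|_*^2\leq C\exp(-c2^k).
\end{equation}

\step{4}{Counting.} We claim that for each $k$ at most $2^{Ck^4}$ different random operators $X$ occur. If $K\leq k_1$, the window lies in $[0,s_{k_1+1}]$, and $s_{k_1+1}\leq2^{Ck^4}$.

If $K>k_1$, all odd slots have been deleted. The remaining flow consists exactly of the classes below $k_1$. None of their fields in the window was replaced by zero in the construction, since $k_1-1\leq K-2$. These classes have the common period $P_{k_1}\leq2^{Ck^4}$. So $X$ is determined by $t\leq r_k^{-b}$ and by $m$ modulo $P_{k_1}$. This proves the claim.

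By \eqref{Xdecay}, Markov's inequality and the Borel--Cantelli lemma, almost surely $\|X\|_*\leq r_k^2\leq t^{-p}$ for all large $k$ and all these operators. Together with \eqref{delete} and \eqref{absorb}, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro}]
Lemma \ref{lem:long} and Lemma \ref{lem:short} give \eqref{mix} for all windows longer than an almost surely finite $t_0$. For the others, $\|U_{m,n}\|_*\leq1$ suffices. Since $\nabla u$ is bounded, the transport operators over times at most one are uniformly bounded on $\dot H^1$ and on $\dot H^{-1}$. So the estimate extends to all real $0\leq s\leq t$.
\end{proof}

\end{document}
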